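# Abelian Higgs strings reconnect at ultrarelativistic speeds: an analytic solution of the collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that Abrikosov–Nielsen–Olesen strings exchange ends however fast they collide. We prove this from the field equations for every mass ratio $\beta=m_{scalar}^2/m_{gauge}^2$, every collision angle $0<\alpha<\pi$, and all speeds above a threshold $v_0(\beta)<1$ that does not depend on the angle. We give the fields during the collision in closed form, with an error bound. The outgoing strings are joined by two bridges whose positions are fixed by the magnetic flux profile. As $v\to1$, the later evolution reduces to a boost-invariant problem with explicit initial data. In the deep type-II regime we prove that a topological loop then forms, after a delay that tends to a universal multiple of $m_{scalar}^{-1}$. In two dimensions this loop is a re-created vortex–antivortex pair. It has the backscattering orientation, opposite to the one seen at large $\beta$ at the speeds simulated so far.

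## Introduction

A network of cosmic strings [1] loses energy by chopping off loops, which requires colliding strings to exchange ends. The probability of this reconnection controls the density of the network. It is also one of the few properties that could distinguish field theory strings from cosmic superstrings, for which it can be much smaller than one [2].

For fast collisions the evidence is numerical [3,4]. Verbiest and Achúcarro [5] studied $1\le\beta\le64$ at speeds up to about $0.98$. They found that the strings always reconnect at least once, and that an apparent passage is a double reconnection. They also found that for $\beta\ge16$ a loop emerges from the collision point after a short delay. They related this loop to the re-creation of vortex–antivortex pairs in two dimensions [6]. Bachmaier and Wereszczynski [7] have since mapped the two-dimensional problem for $\beta\le8$ and $v\le0.98$, finding backscattering below $\beta\approx5$ and forward passage above it.

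Analytic results concern slow collisions, where the moduli space approximation predicts reconnection [8]. Geevechi and Jerrard [9] recently proved this prediction for slowly moving, nearly parallel strings at or near $\beta=1$. We know of no proof at relativistic speed, at general angle or at general $\beta$.

Here we treat speeds close to one, with no restriction on $\beta$ or on the angle. Theorem 1 proves that the strings reconnect. Theorem 2 determines the state left behind. Theorem 3 derives the loop at large $\beta$, with its formation time and orientation.

## A few comments on free passage

A very fast collision leaves the potential no time to act, so one might expect the strings to cross unchanged [10]. Scalar domain wall profiles do superpose linearly in this limit [11]. The absence of such free passage for strings was singled out as a puzzle in [5].

We will see that the *fields* do superpose, in a suitable gauge, and that this is why their *zeros* reconnect. Let $\phi=1$ between the approaching strings. Each string leaves behind it a vacuum $\phi=e^{i\theta}$, where $\theta$ runs from $0$ to $2\pi$ across the width of its magnetic core. Linear superposition gives

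$$\phi=e^{i\theta_1}+e^{i\theta_2}-1$$

between the receding strings. This vanishes at $\theta_1=-\theta_2=\pm\pi/3$ modulo $2\pi$, that is, on two lines parallel to the collision axis. These lines carry the exchange of ends.

At the centre the same formula gives $\phi=-3$. The field there is so far up the potential that, at large $\beta$, it rolls back through zero. This makes the loop.

The superposition idea is that of [11]. Matching two pure gauge fields to a boost-invariant solution follows the treatment of nuclear collisions by Kovner, McLerran and Weigert [12]. A qualitative argument for the backscattering of re-created pairs was given by Rosenzweig and Srivastava [13]. The main technical difficulty is that the gauge couplings contain derivatives that grow with the Lorentz factor, so they cannot be dropped on the same grounds as the potential.

## Setup

### The model and a single string

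We choose units with $m_{scalar}^2=2$ and write $m^2=m_{gauge}^2=2/\beta$. With $D=\partial-iA$ and signature $(+,-,-,-)$, the equations are

$$D^\mu D_\mu\phi=(1-|\phi|^2)\phi,\qquad \partial^\mu F_{\mu\nu}=m^2J_\nu,\qquad J_\nu={\rm Im}(\bar\phi D_\nu\phi).$$

The unit vortex in the plane $\xi+iy=re^{i\vartheta}$ is $\phi=f(r)e^{i\vartheta}$, $A=a(r)\,d\vartheta$. We use the following standard facts [14]. The solution is smooth, $f(0)=a(0)=0$, and $f'>0$. The magnetic field $B=a'/r$ is positive for $r>0$, and $f$ and $a$ tend to $1$ exponentially.

Pass to the gauge $A_\xi=0$ in which $\phi\to1$ as $\xi\to-\infty$. Call the scalar field $\Phi(\xi,y)$. The gauge field is $A_y=\mathcal A=\int_{-\infty}^\xi B\,d\xi'$. As $\xi\to+\infty$ we have $D_y\Phi\to0$, so

$$\Phi\to e^{i\theta(y)},\qquad \mathcal A\to\theta'(y),\qquad \theta(y)=\int_{-\infty}^y\!dy'\!\int_{-\infty}^{\infty}\!d\xi\,B .$$

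Here $\theta'>0$ and $\theta(-y)=2\pi-\theta(y)$. Define $y_*$ by $\theta(-y_*)=\pi/3$. Thus **the strip $|y|<y_*$ carries two thirds of the flux**.

**Lemma 1.** *(a) $\Phi$ is a diffeomorphism from the plane onto the open unit disc.*

*(b) There are $\sigma_0,\mu>0$ such that the Fourier transforms in $y$ of $\partial_\xi^j(\Phi-1)$ and $\partial_\xi^j\mathcal A$ are bounded by $C_je^{-2\sigma_0|k|}$. If $j\ge1$ or $\xi<0$, the bound has an extra factor $e^{-\mu|\xi|}$. Also $\Phi\to1$ as $|y|\to\infty$, uniformly in $\xi$.*

*Proof.* (a) The modulus $f(r)$ increases from $0$ to $1$, and the zero at the origin is nondegenerate. The phase winds once on each circle, so it suffices to show that its angular derivative is positive. Gauge invariance gives $\partial_\vartheta\arg\Phi=1-a+\xi\mathcal A$. This is positive for $\xi\ge0$. For $\xi<0$,

$$1-a=\int_r^\infty B\,r'dr'=\int_{-\infty}^{\xi}|\xi'|B\,d\xi'>|\xi|\mathcal A .$$

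(b) In the radial gauge the fields are bounded and solve a semilinear elliptic system with polynomial nonlinearity. Interior analyticity estimates [15] extend them to bounded holomorphic functions on a complex tube of fixed width around the plane.

A bounded holomorphic function that decays exponentially on the real plane does so, with all its derivatives, on a thinner tube. This follows from the two-constants theorem and Cauchy's estimates. Applied to $A-d\vartheta$ at large $r$, it shows that the gauge function $\int_{-\infty}^\xi A_\xi\,d\xi'$ is bounded on a tube. It then applies to $B$ and to $\partial_\xi\Phi=D_\xi\Phi$. Integrating in $\xi$ and shifting the contour in $y$ gives (b). ∎

### The initial configuration

The strings move along the $x$ axis with velocities $\pm v$. Put

$$u=\frac{t-x}2,\quad w=\frac{t+x}2,\quad \epsilon=\sqrt{\frac{1-v}{1+v}},\quad \xi_1=\frac u\epsilon-\epsilon w,\quad \xi_2=\frac w\epsilon-\epsilon u .$$

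Let $y_j=n_j\cdot x_\perp$, where the unit vector $n_j$ is normal to string $j$ and to the $x$ axis, and $n_1\cdot n_2=-\cos\alpha$. We treat $y_1,y_2$ as independent variables, with $\nabla=n_1\partial_{y_1}+n_2\partial_{y_2}$. This makes the estimates uniform in $\alpha$. For $\alpha=\pi$, restriction to $y_1=y_2$ gives the two-dimensional vortex–antivortex collision.

Write $X=(\phi,A_\perp)$, with vacuum $X_{vac}=(1,0)$. String $j$ alone is the exact solution

$$X_j=\big(\phi_j,\ \mathcal A(\xi_j,y_j)\,n_j\big),\qquad \phi_j=\Phi(\xi_j,y_j),\qquad A_u=A_w=0 .$$

Fix a smooth step $\zeta(s)$, equal to $0$ for $s\le-3$ and to $1$ for $s\ge-2$. For $\delta\ge\sqrt\epsilon$ set

$$X^0=X_{vac}+\zeta(u/\delta)(X_1-X_{vac})+\zeta(w/\delta)(X_2-X_{vac}).$$

We start at $t=-4\delta$. The strings are then of order $\delta/\epsilon\ge\epsilon^{-1/2}$ contracted core widths apart, and $\zeta$ only trims exponentially small tails. The data are those of $X^0$, with $A_u=A_w=F_{uw}=0$, except that we add $ig\phi^0$ to $\partial_t\phi$ to enforce Gauss's law:

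$$g=\frac{\nabla\cdot\partial_tA^0_\perp-m^2\,{\rm Im}(\bar\phi^0\partial_t\phi^0)}{m^2|\phi^0|^2}\quad\text{for }|x|\le2\delta,\qquad g=0\ \text{ otherwise}.$$

For $|x|\ge2\delta$ the data are exactly those of one string. For $|x|\le2\delta$, both $\phi^0-1$ and $g$, with their derivatives, are smaller than any power of $\epsilon$.

### The equations in light-cone form

Let $I_u$ and $I_w$ denote integration in $u$ and in $w$ from the initial surface, and let $E=F_{uw}$. In the gauge $\partial_uA_w+\partial_wA_u=0$,

$$
\begin{aligned}
\partial_u\partial_w\phi&=i(A_u\partial_w\phi+A_w\partial_u\phi)+A_uA_w\phi+D_iD_i\phi+(1-|\phi|^2)\phi,\\
\partial_u\partial_wA_i&=\partial_jF_{ji}+m^2J_i,\\
\partial_uE&=2(\partial_iF_{ui}-m^2J_u),\qquad A_w=\tfrac12I_uE,\qquad A_u=-\tfrac12I_wE .
\end{aligned}\tag{1}
$$

The indices $i,j$ here are transverse. The remaining Maxwell equation follows from these. Indeed, the scalar equation makes $M_\nu=\partial^\mu F_{\mu\nu}-m^2J_\nu$ divergence free, and (1) says that $M_u=M_i=0$. Hence $\partial_uM_w=0$, and $M_w$ vanishes initially by Gauss's law.

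## Results

We identify strings with the zeros of $\phi$. We write $\theta_j=\theta(y_j)$ and $t_+=\max(t,0)$.

**Theorem 1 (reconnection).** *For every $\beta>0$ there are positive constants $\epsilon_0,t_0,K,C$ with the following property. Let $\epsilon\le\epsilon_0$, $\sqrt\epsilon\le\delta\le t_0$ and $0<\alpha<\pi$. Then the solution exists for $-4\delta\le t\le t_0$, and:*

*(a) The field satisfies*
$$|\phi-(\phi_1+\phi_2-1)|\le C(\delta+t_+)^2 .\tag{2}$$
*The same bound holds for the first derivatives of the difference with respect to $(\xi_1,y_1,\xi_2,y_2)$.*

*(b) The zeros form a smooth embedded surface in spacetime. In particular, the strings never cross.*

*(c) At each time $K\epsilon\le t\le t_0$ the zeros form exactly two smooth curves. Each joins one end of string 1 to one end of string 2, through a bridge close to one of the lines $(y_1,y_2)=\pm(y_*,-y_*)$.*

The exchange is thus complete within a few crossing times. It cannot be undone before a time $t_0$ that stays finite as $v\to1$.

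To describe the later evolution, let $\tau=\sqrt{t^2-x^2}$ and $\eta=\frac12\ln(w/u)$.

**Theorem 2 (the state after the collision).** *As $\epsilon,\delta\to0$, the fields in $t>|x|$ converge to $\phi(\tau,x_\perp)$ and $A=A_i(\tau,x_\perp)dx^i+\tau^2c(\tau,x_\perp)d\eta$. These solve*

$$
\begin{aligned}
\ddot\phi+\dot\phi/\tau&=D_iD_i\phi-\tau^2c^2\phi+(1-|\phi|^2)\phi,\\
\ddot A_i+\dot A_i/\tau&=\partial_jF_{ji}+m^2J_i,\qquad \partial_i\dot A_i=m^2\,{\rm Im}(\bar\phi\dot\phi),\\
\ddot c+3\dot c/\tau&=\Delta c-m^2|\phi|^2c ,
\end{aligned}\tag{3}
$$

*where a dot denotes $\partial_\tau$. At $\tau=0$ the $\tau$ derivatives vanish, $A_i=0$, and*

$$\phi=\psi\equiv e^{-i(\theta_1+\theta_2)}\big(e^{i\theta_1}+e^{i\theta_2}-1\big),\qquad c=-\frac{m^2}2{\rm Im}\big[(e^{i\theta_1}-1)(e^{-i\theta_2}-1)\big].\tag{4}$$

*The convergence is in $C^2$ on compact sets, up to gauge transformations, for as long as this solution is smooth.*

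At large $\beta$ the evolution is governed by an ordinary differential equation. Define $\rho(\tau;r)$ by

$$\ddot\rho+\dot\rho/\tau=(1-\rho^2)\rho,\qquad\rho(0)=r,\quad\dot\rho(0)=0 .\tag{5}$$

Let $\tau_*$ be the first zero of $\rho(\tau;3)$. We show below that it exists and that $0.7<\tau_*<3.1$.

**Theorem 3 (the loop).** *There are numerical constants $r_1<3$ and $\tau^*>\tau_*$ with the following property. Let $\mathcal D$ be the neighbourhood $|\psi|\ge r_1$ of $x_\perp=0$, and let $\mathcal C_t$ be the cylinder $|x|\le t/2$, $x_\perp\in\mathcal D$. Fix $t>0$, then $\beta\ge\beta_0(t)$ and $0<\alpha\le\pi$, and then take $\epsilon,\delta$ small enough. At time $t$:*

*(a) If $t<\tau_*$, there is no zero in $\mathcal C_t$.*

*(b) If $\tau_*<t<\tau^*$, there is no zero on the boundary of $\mathcal C_t$, but the cylinder contains zeros with nonzero winding.*

- *For $\alpha<\pi$, the line $y_1=y_2$ cuts the cross-section $x=0$ into two halves with opposite unit windings. In this sense the cylinder contains a closed loop. Each half has the same winding as the bridge on its side.*
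- *For $\alpha=\pi$, the half $x>0$ has the winding of the vortex that came from $x>0$, and the half $x<0$ has the opposite winding.*

*(c) For $\alpha<\pi$ and any $t$, the bridges survive. In the plane $x=0$, all zeros in the region $|\psi|\le\frac12$ satisfy $|\psi|\le C_t/\beta$, and the winding around each bridge is unchanged.*

### The superposition estimate

We solve (1) on the region

$$R=\{-3\delta\le u\le\ell,\ \ -3\delta\le w\le\ell',\ \ t\ge-4\delta\},$$

where $\ell,\ell'\ge\delta$ and $\Lambda=\ell\ell'$ is small. Note that $\epsilon\le\Lambda$ and $\ell,\ell'\le\epsilon^{-1/2}$. Where $u\le-3\delta$ or $w\le-3\delta$, $X^0$ is already an exact solution. The unknowns $Y=X-X^0$, $E$, $A_u$, $A_w$ vanish there. Constants in this subsection depend only on $\beta$.

*Norms.* The large derivatives of $X^0$ are bounded by the weights

$$p(u)=\frac1\ell+\frac{\epsilon}{\epsilon^2+u^2},\qquad q(w)=\frac1{\ell'}+\frac{\epsilon}{\epsilon^2+w^2}.$$

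Each has integral less than $8$ across $R$, whatever the value of $\epsilon$.

We use a Fourier norm with a varying radius of analyticity, a standard device in Cauchy–Kovalevskaya arguments (compare [16]). Set

$$\sigma(u,w)=\sigma_0\Big[1-\frac1{32}\Big(\int_{-3\delta}^up+\int_{-3\delta}^wq\Big)\Big]\in[\sigma_0/2,\sigma_0].$$

Let $k$ be dual to $(y_1,y_2)$ and let $\langle k\rangle=1+|k|$. Define $[h]$ as the infimum of the total masses of measures $\nu$ such that

$$|\hat h(u,w,dk)|\le e^{-\sigma(u,w)\langle k\rangle}\nu(dk)\quad\text{throughout }R .$$

With $Z_u=\sqrt{\epsilon^2+u^2}\,\partial_u$ and $Z_w=\sqrt{\epsilon^2+w^2}\,\partial_w$, put

$$\|h\|_s=\sum_{0\le i,j\le6}\big[\langle k\rangle^{s+12-i-j}Z_u^iZ_w^jh\big],\qquad s=0,1,2 .$$

These are Banach algebra norms up to a constant factor, because $\langle k\rangle$ is subadditive and submultiplicative. They dominate the sup norm, and $\|\nabla h\|_s\le C\|h\|_{s+1}$. We need three further estimates:

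$$\|1/(pq)\|_s\le C\Lambda,\tag{6}$$

$$\|X^0\|_2+\|\partial_uX^0/p\|_1+\|\partial_wX^0/q\|_1+\|\partial_u\partial_wX^0\|_0\le C,\tag{7}$$

$$\|I_u(ph)\|_{s+1}+\|I_w(qh)\|_{s+1}\le C\|h\|_s .\tag{8}$$

Estimate (6) follows from $1/p\le\ell$, $|Z_u^ip|\le Cp$, and the same bounds for $q$.

For (7), all $Z$ derivatives of $\xi_1$ are bounded by $C(1+|\xi_1|)$, and the decay in Lemma 1(b) absorbs such factors. The large factor in $\partial_uX_1$ satisfies $\epsilon^{-1}e^{-\mu|\xi_1|/2}\le Cp$. Moreover $|\partial_w\xi_1|=\epsilon\le q$ and $\partial_u\xi_1\,\partial_w\xi_1=-1$. Terms containing derivatives of $\zeta$ are exponentially small. String 2 is treated in the same way.

In (8), $h$ is a function that vanishes for $u\le-3\delta$ and for $w\le-3\delta$. For the terms of $\|I_u(ph)\|_{s+1}$ with $i\ge1$, use

$$Z_uI_u(ph)=\sqrt{\epsilon^2+u^2}\,p\,h .$$

The coefficient of $h$ is bounded with all its $Z$ derivatives, and the saved $Z_u$ pays for the extra $\langle k\rangle$. For $i=0$, use

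$$\langle k\rangle\, I_u\big(p\,e^{-\sigma\langle k\rangle}\big)\le\frac{32}{\sigma_0}\,e^{-\sigma\langle k\rangle}.$$

When $Z_w^j$ acts on the lower limit $u=-4\delta-w$, it gives boundary terms with at most $j-1$ derivatives of $h$. These occur only for $u,w\in[-3\delta,-\delta]$. There the coefficients of $Z_u$ and $Z_w$ are comparable and $|w|p\le C$. Since $\sigma$ decreases along the path of integration, these terms obey (8) too. The argument for $I_w$ is symmetric.

*The fixed point.* Take as unknowns $G=\partial_u\partial_wY/(pq)$ and $H=\partial_uE/p$. Then

$$Y=Y_f+I_uI_w(pqG),\qquad E=I_u(pH).$$

Here $Y_f$ is the d'Alembert wave generated by the Gauss correction. Its only component is the scalar $\frac i2\int_{-2u-4\delta}^{2w+4\delta}g\phi^0dx$, and its contribution to every norm below is $O(\epsilon)$. By (6) and (8),

$$
\begin{aligned}
\|Y\|_2+\|\partial_uY/p\|_1+\|\partial_wY/q\|_1&\le C(\|G\|_0+\epsilon),\\
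\|A_u/p\|_2+\|A_w/q\|_2&\le C\Lambda\|H\|_0 .
\end{aligned}\tag{9}
$$

For the second line, write $A_w/q=\frac12I_u\big(p\cdot E/(pq)\big)$, and similarly for $A_u/p$.

Equations (1) define a polynomial map $(G,H)\mapsto(G',H')$. The scalar component of $G'$ is

$$i\frac{A_u}p\frac{\partial_w\phi}q+i\frac{A_w}q\frac{\partial_u\phi}p+\frac{A_u}p\frac{A_w}q\phi+\frac{D_iD_i\phi+(1-|\phi|^2)\phi-\partial_u\partial_w\phi^0}{pq}.$$

Its vector component is $(\partial_jF_{ji}+m^2J_i-\partial_u\partial_wA_i^0)/(pq)$. By (6) and (9), every term of $G'$ carries a factor $\Lambda$. Finally,

$$\frac{H'}2=\partial_i\frac{\partial_uA_i}p-\Delta\frac{A_u}p-m^2\,{\rm Im}\Big(\bar\phi\frac{\partial_u\phi}p\Big)+m^2|\phi|^2\frac{A_u}p .$$

The map preserves the support condition.

On the set $\|G\|_0\le1$, $\|H\|_0\le M$, with $\Lambda M\le1$, we get $\|G'\|_0\le C\Lambda(1+M)$ and $\|H'\|_0\le C_1$, where $C_1$ is independent of $M$. Choose $M=C_1$. For two points of this set,

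$$
\begin{aligned}
\|G_1'-G_2'\|_0&\le C\Lambda\big(\|G_1-G_2\|_0+\|H_1-H_2\|_0\big),\\
\|H_1'-H_2'\|_0&\le C\big(\|G_1-G_2\|_0+\Lambda\|H_1-H_2\|_0\big).
\end{aligned}\tag{10}
$$

For $\Lambda\le\Lambda_0(\beta)$ the map therefore preserves the set and is a contraction in $\|G\|_0+\sqrt\Lambda\|H\|_0$. Its fixed point is a classical solution, and $\|G\|_0\le C\Lambda$.

The iterates for $Y$ and $E$, started from $G=H=0$, do not depend on $\ell,\ell'$. So the solutions on different regions agree. Choosing $\ell=\delta+u_+$ and $\ell'=\delta+w_+$ in (9), and using $p,q\le2/\epsilon$, gives

$$|Y|+|\partial_{y_j}Y|+\epsilon|\partial_uY|+\epsilon|\partial_wY|\le C(\delta+u_+)(\delta+w_+).$$

On the support of $Y$ we have $u,w\le t+3\delta$. Each $\partial_{\xi_j}$ is a bounded combination of $\epsilon\partial_u$ and $\epsilon\partial_w$. Removing $\zeta$ costs an exponentially small error. This proves Theorem 1(a).

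### The exchange of ends

Let $F=\phi_1+\phi_2-1$, regarded as a function of $(\xi_1,y_1,\xi_2,y_2)$. A time slice is the hyperplane $\xi_1+\xi_2=S$, with $S=(\epsilon^{-1}-\epsilon)t$.

We claim that for some $c_0>0$, wherever $|F|\le c_0$, the differential $dF$ has a right inverse of norm at most $1/c_0$. We claim the same for the restriction of $F$ to any slice with $S\ge1/c_0$.

Suppose the first claim fails along a sequence with $F\to0$. After relabelling and passing to a subsequence, $|\phi_1-1|\ge1/3$. By Lemma 1(b) we may then assume that $(\xi_1,y_1)$ converges in $(-\infty,\infty]\times\mathbb R$.

- If $\xi_1$ has a finite limit, $\partial_{\xi_1}F$ and $\partial_{y_1}F$ have linearly independent limits, by Lemma 1(a).
- If $\xi_1\to\infty$, then $|\phi_2-1|\to1$, so we may assume that $(\xi_2,y_2)$ also converges. A finite limit of $\xi_2$ is handled as in the first case.
- If both tend to infinity, then $e^{i\theta_1}+e^{i\theta_2}\to1$. So $\partial_{y_1}F$ and $\partial_{y_2}F$ tend to $i\theta'(y_*)e^{\pm i\pi/3}$, which are independent over $\mathbb R$.

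Each case is a contradiction. For the second claim we have $S\to\infty$, so we may assume $\xi_2\to\infty$. Then $|\phi_1-1|\to1$ and $\partial_{\xi_2}F\to0$. The first and third cases now apply to derivatives tangent to the slice.

For small $t_0$, the first claim and Theorem 1(a) make $0$ a regular value of $\phi$. This proves Theorem 1(b).

For (c) we compare with a function whose zeros are explicit. Fix a smooth nonincreasing function $\omega(s)$, equal to $1/s$ near $0$ and to $0$ for $s\ge1$. Put $L=S/2-1$ and

$$\tilde\Phi(\xi,y)=\begin{cases}\Phi(\xi+\omega(L-\xi),\,y),&\xi<L,\\ e^{i\theta(y)},&\xi\ge L.\end{cases}$$

This is smooth and differs from $\Phi$ by $O(e^{-\mu L})$ in $C^1$. On the slice, at most one of $\xi_1,\xi_2$ is less than $L$. The zeros of $\tilde F=\tilde\Phi(\xi_1,y_1)+\tilde\Phi(\xi_2,y_2)-1$ are as follows.

- For $\xi_1,\xi_2\ge L$ they solve $e^{i\theta_1}+e^{i\theta_2}=1$. They form the two segments $(y_1,y_2)=\pm(y_*,-y_*)$.
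- For $\xi_1<L$ they solve $\tilde\Phi(\xi_1,y_1)=1-e^{i\theta_2}$. By Lemma 1(a) there is one solution if $|1-e^{i\theta_2}|<1$, that is, if $|y_2|>y_*$, and none otherwise. This gives two arcs. They approach the two ends of string 1 as $y_2\to\pm\infty$, and they meet the two segments as $y_2\to\pm y_*$.
- For $\xi_2<L$ the same argument joins the segments to the two ends of string 2.

So the zeros of $\tilde F$ have the form stated in (c).

For large $K$ and small $t_0$, all the functions $F_s=(1-s)\tilde F+s\phi$, $0\le s\le1$, are $C^1$-close to $F$ on the slice. By the second claim, there is a uniformly small vector field $V_s$ with $dF_s(V_s)=-\partial_sF_s$ near their zeros. Its flow carries the zeros of $\tilde F$ onto those of $\phi$ and moves each point by a small amount. This completes the proof of Theorem 1. ∎

### The boost-invariant limit

Fix $\ell,\ell'$ and let $\epsilon,\delta\to0$. The estimates above bound six derivatives of the fields on compact subsets of $u,w>0$. Every sequence therefore has a subsequence that converges in $C^5$ to a solution of (1).

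The background tends to $(e^{i\theta_1}+e^{i\theta_2}-1,\ \nabla\theta_1+\nabla\theta_2)$. By (9), the limit satisfies

$$|Y|\le Cuw,\qquad|\partial_uY|\le Cw,\qquad|\partial_wY|\le Cu .$$

To find the boundary value of $E$, note that $H$ equals its value on $X^0$ up to $O(\Lambda)$. At fixed $w>0$ we have $\phi_2\to e^{i\theta_2}$. The terms involving only string 1 cancel, because that string solves (1) with $E=0$. What remains is $-2m^2{\rm Im}[(e^{-i\theta_2}-1)\partial_u\phi_1]$. Integrating in $u$ gives

$$E=E_0+O(uw),\qquad E_0=-2m^2\,{\rm Im}\big[(e^{i\theta_1}-1)(e^{-i\theta_2}-1)\big].$$

The limit thus solves the same fixed point equations on $u,w>0$, with $p=1/\ell$, $q=1/\ell'$, $Y_f=0$ and $E=E_0+I_u(pH)$.

This problem has only one solution with the bounds at hand. To see this, drop the $Z$ derivatives from the norm and replace $\sigma_0$ by $\sigma_0/4$. The spare exponential factor makes the majorising measures tight, so their weak limits majorise the limiting $G$ and $H$. Estimate (10) holds in the new norm and gives uniqueness, after decreasing $\Lambda_0$.

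Hence the whole family converges. The limit problem and its bounds are invariant under the boosts $(u,w)\to(e^{-s}u,e^{s}w)$, so by uniqueness $X$ and $E$ depend on $u,w$ only through $uw=\tau^2/4$. Then

$$A_u\,du+A_w\,dw=\Big(\int_0^{uw}E\Big)d\eta,$$

which gives $c(0)=E_0/4$. A gauge transformation by $e^{-i(\theta_1+\theta_2)}$ yields (3) and (4).

This proves convergence for $\tau\le\tau_1$, for some $\tau_1(\beta)>0$. The causal past of a later compact set meets the spacelike surface $\tau=\tau_1$ in a compact set, on which the Cauchy data converge. In Lorenz gauge the field equations are semilinear wave equations. Their standard continuous dependence on the data extends the convergence for as long as the limit is smooth. This proves Theorem 2. ∎

### The deep type-II regime

We need the flux profile at small $m$, the zeros of (5), and an estimate connecting (3) to (5). Put $\Theta=\theta-\pi$, which is an odd function.

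**Lemma 2.** *We have $0<\Theta'\le\pi m$ and $|\Theta''|\le\pi m^2$. As $m\to0$, uniformly for $my$ in compact subsets of $(0,\infty)$,*

$$\Theta=\pi(1-e^{-my})+o(1),\quad \Theta'=m\,[\pi-\Theta+o(1)],\quad \Theta''=-m^2[\pi-\Theta+o(1)].$$

*Proof.* The curl of the static Maxwell equation is

$$(m^2-\Delta)B=m^2\Sigma,\qquad \Sigma=-r^{-1}\big[(1-f^2)(1-a)\big]'\ge0,\qquad\int\Sigma=2\pi .$$

Integrating over $\xi$ and inverting gives

$$\Theta'(y)=\frac m2\iint e^{-m|y-y'|}\,\Sigma(\xi,y')\,d\xi\,dy' .$$

The two bounds follow. The asymptotic formulas follow if the mass of $\Sigma$ outside radius $r$, which is at most $2\pi(1-f^2)$, tends to zero uniformly in $m$.

To show this, take a disc of radius $r/2$ centred at distance $r$ from the vortex. Its first Dirichlet eigenfunction $e$, normalised to $1$ at the centre, has eigenvalue below $24/r^2$. Let $s$ be the largest number with $se\le f$. At a point of contact $\Delta f\ge-24f/r^2$. The static scalar equation gives $\Delta f\le(4/r^2-1+f^2)f$ on the disc. So $f^2\ge1-28/r^2$ at the contact point, and hence $f(r)^2\ge s^2\ge1-28/r^2$. ∎

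**Lemma 3.** *The function $\rho(\tau;3)$ has a first zero $\tau_*\in(0.7,3.1)$. For $r$ near $3$, the first zero $\tau_z(r)$ is simple, continuous and strictly decreasing in $r$. For $0<r\le1$ we have $\rho\ge r$ at all times.*

*Proof.* The energy $\dot\rho^2/2+(\rho^2-1)^2/4$ does not increase. This gives the last statement, and also $|\rho(\tau;3)|\le3$.

For $r=3$ put $s=\tau^2/4$, $h=3-\rho$ and $N=s\,dh/ds$. Then

$$dN/ds=\rho^3-\rho=24-26h+9h^2-h^3\le24 .$$

Hence $s\ge h/24$, so any zero has $s\ge1/8$.

While $0<h\le2$ we have $N>0$ and $N\,dN/dh=s(\rho^3-\rho)\ge h(\rho^3-\rho)/24$. Integration gives

$$N^2\ge h^2\Big(1-\frac{13h}{18}+\frac{3h^2}{16}-\frac{h^3}{60}\Big)\ge h^2\Big(1-\frac{3h}8\Big)^2 .$$

Since $d\ln s/dh=1/N$ and $s\sim h/24$ initially, we get $s\le h/(24-9h)$. So $\rho$ reaches $1$ at some $s_1\le1/3$. At that point $N^2\ge31/45$, so $N>0.82$.

While $0\le\rho\le1$ we have $dN/ds>-0.4$. If $\rho$ stayed positive until $s_1+2$, it would have dropped from $1$ by at least

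$$\int_0^2\frac{0.82-0.4z}{1/3+z}\,dz>0.95\ln7-0.8>1 .$$

This is impossible, so there is a zero with $s<7/3$. The bounds on $\tau_*$ follow.

Zeros are simple by uniqueness for (5). So the set of $r>0$ with a zero is open, and $\tau_z$ is continuous on it. Kwong's theorem [17] states that $\Delta\rho-\rho+\rho^3=0$ has at most one positive radial solution vanishing on the boundary of a given disc. Hence $\tau_z$ is injective. The interval of this open set that contains $3$ has a left endpoint $\ge1$, where $\tau_z\to\infty$ by continuous dependence. Thus $\tau_z$ decreases on that interval. ∎

Write $\psi=|\psi|e^{i\chi}$ and $\mathcal R(\tau;z)=(z/|z|)\,\rho(\tau;|z|)$. This is the solution of the complex version of (5) with initial value $z$, and it is smooth in $z$.

**Lemma 4.** *Fix $T$. For small $m$, the solution of (3) and (4) is smooth up to $\tau=T$. Uniformly in $x_\perp$, $\alpha$ and $\tau\le T$,*

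$$\phi=\mathcal R(\tau;\psi)+O(m^2).\tag{11}$$

*Where $my_1$ and $my_2$ lie in a compact subset of $(0,\infty)$, we have ${\rm Im}(e^{-i\chi}\phi)=b+o(m^2)$. Here, with $\rho=\rho(\tau;|\psi|)$,*

$$\ddot b+\dot b/\tau-(1-\rho^2)b=\rho\,\Delta\chi+2\nabla\rho\cdot\nabla\chi,\qquad b(0)=\dot b(0)=0 .\tag{12}$$

*Proof.* We use Sobolev norms on unit discs of the transverse plane, taking the supremum over discs. In two dimensions $H^2$ is an algebra and controls the sup norm. The friction terms in (3) have the favourable sign, so the usual energy estimates on backward light cones hold from $\tau=0$.

Assume, as a bootstrap hypothesis, a fixed large bound on $(\phi,\dot\phi)$ in $H^2\times H^1$. We first estimate the gauge fields.

- The curl of $A_\perp$ obeys a damped wave equation with source $m^2\,{\rm curl}\,J$. This controls it in $H^1$.
- Gauss's law in (3) controls $\nabla\cdot A_\perp$ in $H^1$.
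- Integrating the equation for $A_\perp$ in $\tau$ controls $A_\perp$ in $L^2$.

The div–curl estimate and Gronwall's inequality give $A_\perp=O(m^2)$ in $H^2$. The linear equation for $c$ gives $c=O(m^2)$ in $H^2$. Therefore

$$\ddot\phi+\dot\phi/\tau-\Delta\phi-(1-|\phi|^2)\phi=O(m^2)\quad\text{in }H^1.\tag{13}$$

Fix a point $x_0$, and let $P$ be the quadratic Taylor polynomial of $\psi$ there. By Lemma 2, on the disc of radius $T+1$ about $x_0$ we have $\nabla^jP=O(m^j)$ and $\|\psi-P\|_{C^2}=O(m^2)$. The function $\phi_a=\mathcal R(\tau;P)$ satisfies $\nabla^j\phi_a=O(m^j)$, so it also obeys (13).

The energy estimate on the cone over this disc gives $\phi-\phi_a=O(m^2)$ in $H^2$ near $x_0$, with its $\tau$ derivative $O(m^2)$ in $H^1$. This closes the bootstrap and proves (11). Higher derivatives obey linear estimates of the same kind, so smoothness persists.

We now know that $\nabla\phi=O(m)$. Also ${\rm Im}(\bar\phi_a\dot\phi_a)=0$, so $\nabla\cdot A_\perp=O(m^4)$. The right side of (13) is therefore $O(m^3)$.

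Let $\phi_b$ solve the ordinary differential equation linearised about $\phi_a$, with source $\Delta\phi_a$ and zero data. Then $\nabla^j\phi_b=O(m^{j+2})$, and $\phi_a+\phi_b$ solves (13) with error $O(m^4)$. Hence, at $x_0$,

$$|\phi-\phi_a-\phi_b|\le C\big(m^3+\|\psi-P\|_{C^2}\big).$$

At the stated points, Lemma 2 shows that $\nabla^2\psi$ varies by $o(m^2)$ over the disc. The right side is then $o(m^2)$. Finally, $b={\rm Im}(e^{-i\chi}\phi_b)$ satisfies (12) at $x_0$. ∎

*Proof of Theorem 3.* The assertions concern the absence of zeros on compact sets and the windings on fixed contours. By Theorem 2 it suffices to prove them for the limit field.

For (c), Lemma 3 gives $\rho\ge|\psi|$ where $|\psi|\le\frac12$. By (11), $\phi$ is nonzero and homotopic to $\psi$ wherever $C_t/\beta<|\psi|\le\frac12$.

For (a) and (b), note that

$$\psi=-\big(e^{-i\Theta_1}+e^{-i\Theta_2}+e^{-i(\Theta_1+\Theta_2)}\big).$$

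Its modulus has a unique, nondegenerate maximum $3$ at $\Theta_1=\Theta_2=0$. Near that point $\chi=\pi-\frac23(\Theta_1+\Theta_2)+O(\Theta^3)$.

Set $r_1=3-\kappa^2$ and $\tau^*=\tau_z(r_1)$, where $\kappa$ is a small numerical constant. In the variables $\Theta_j$, the set $\mathcal D$ is a topological disc of size $O(\kappa)$. Choose $\kappa$ so small that $\sqrt3\,\tau^*/2<\tau_*$ and that $\rho(\cdot\,;r)$ has only one zero in $[0,\tau^*]$ for $r_1\le r\le3$.

Then $\rho>0$ on all of $\mathcal C_t$ if $t<\tau_*$, and on its boundary if $t<\tau^*$. By (11), ${\rm Re}(e^{-i\chi}\phi)>0$ on these sets. This proves (a) and the first assertion of (b).

Now let $\tau_*<t<\tau^*$, and consider the diameter $x=0$, $y_1=y_2=y$ of $\mathcal D$. Along it, ${\rm Re}(e^{-i\chi}\phi)$ is positive at the ends and negative in the middle. It can vanish only where $\tau_z(|\psi|)=t+o(1)$. At such points $m|y|$ tends to a positive constant, so the second part of Lemma 4 applies for $y>0$. Multiplying (12) by $\tau\rho$ and integrating up to the zero of $\rho$ gives

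$$-\tau\dot\rho\,b\,\Big|_{\tau_z}=\int_0^{\tau_z}\tau\,\nabla\cdot(\rho^2\nabla\chi)\,d\tau .$$

For $y>0$, Lemma 2 gives

$$\Delta\chi=m^2\Big[\frac{4\pi}3+O(\kappa)+o(1)\Big],\qquad\nabla\rho\cdot\nabla\chi=O(\kappa m^2).$$

Since $\dot\rho<0$ at the zero, $b/m^2$ is bounded below by a positive constant there, provided $\kappa$ is small. As $\dot b=O(m^2)$, the same holds at $\tau=t$. For $y<0$ the sign is reversed, by the symmetry $x_\perp\to-x_\perp$ combined with complex conjugation.

As $y$ increases along the diameter, $e^{-i\chi}\phi$ therefore leaves the right half plane through the negative imaginary axis. It returns through the positive imaginary axis. The diameter, closed by any path on the boundary of $\mathcal C_t$, has winding $-1$.

Let $\alpha<\pi$. Closing the diameter on either side of $\mathcal D$ shows that the two halves carry opposite unit windings. Compare with the winding of $\psi$ along the whole line $y_1=y_2$, closed at infinity on the same side. This contour encloses one bridge. Along the line $\psi=e^{-i\theta}(2-e^{-i\theta})$, and at infinity $\psi\to1$. Its winding is also $-1$, as claimed.

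Let $\alpha=\pi$, and close the diameter through $x>0$. A contour with this orientation around the incoming vortex 1 has winding $+1$, because $\theta$ increases by $2\pi$ behind that vortex. So the half $x>0$ has the winding of vortex 2, which came from that side. Closing through $x<0$ gives the opposite winding for the other half. ∎

## Discussion

### The bridges and the second reconnection

In the Nambu–Goto description of [4,5], the two connecting segments become antiparallel and immobile as $v\to1$. This was taken to make a second reconnection certain in that limit.

Theorem 1 confirms the direction of the segments, but they do not form on top of each other. In the limit their initial separation is

$$d=\frac{2y_*}{\cos(\alpha/2)} .$$

This holds for every $\beta$ and contains no fitted parameter. By Lemma 2, $my_*\to\ln3$ at large $\beta$, so

$$d\simeq\frac{2\ln3}{m_{gauge}\cos(\alpha/2)} .$$

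The gap is set by the magnetic core and diverges for antiparallel strings. It may contribute to the failure of the Nambu–Goto fit at large angles reported in [5], although we have not shown this at the simulated speeds.

### The loop and its orientation

Theorem 3 shows that, in this limit, the three-dimensional loop and the two-dimensional pair arise from one mechanism, as proposed in [5]. Both appear at time $\tau_*$, independently of the angle, because the collision always leaves $|\phi|=3$ at the centre.

The orientation is unexpected. Simulations at large $\beta$ find forward passage [5,6,7], whereas the pair in Theorem 3 is backscattered. There is no contradiction, because the theorem takes $v\to1$ at fixed $\beta$. At $v=0.98$ and $\beta=32$, the magnetic cores overlap for a time of order $\sqrt{1-v^2}/m\approx0.8$, which is not short compared with $\tau_*$.

If the forward passage seen numerically persists to larger $\beta$, the orientation of the re-created pair should therefore reverse as the speed is raised.

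In three dimensions, each side of the loop has the same winding as the neighbouring bridge, so the two cannot cancel. This suggests that double reconnection through this loop does not extend all the way to $v=1$. We have not proved that.

## Summary and outlook

For every $\beta$, sufficiently fast Abelian Higgs strings exchange ends at every collision angle $0<\alpha<\pi$. The fields during the collision are the superposition (2), and the state left behind tends to the solution of (3) and (4). At large $\beta$ this state produces a topological loop at time $\tau_*$, with a definite orientation.

We have not computed the thresholds $v_0(\beta)$ and $\beta_0$. Intermediate speeds, between the regime of [9] and ours, remain supported only by simulations. We have also not determined the final state as $t\to\infty$, or the critical velocity for double reconnection. Equations (3) have one dimension fewer than the original problem and no Lorentz-contracted scale, so they offer a practical way to study the late evolution at $v\to1$ and to locate the value of $\beta$ at which the loop first appears.
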